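\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[$m$-ovoids of polar spaces]{An exponential lower bound for $m$-ovoids of finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over a fixed finite field, the least $m$ for which a classical polar space has an $m$-ovoid is shown to grow exponentially with the rank. The same argument excludes ovoids over $\F_q$ in all ranks above $(\log q)^{1+o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to determine how fast the least parameter of an $m$-ovoid grows with the rank of the polar space. The existence problem for ovoids of polar spaces was taken up systematically by Thas in 1981 \cite{thas81}. The more general $m$-ovoids appeared in \cite{thas89,shult}, and their theory was developed in \cite{bklp}. For three of the six families of classical polar spaces, the least parameter is known to be exponential in the rank. For the other three, to the author's knowledge, it has been open whether it is even superlinear.

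The definitions are as follows; see \cite[\S 9.4]{bcn} and \cite{bklp} for more detail. Let $q=p^h$ with $p$ prime, and let $V=\F_q^D$ carry a nondegenerate alternating, Hermitian or quadratic form. In the Hermitian case $q$ is a square. Let $B$ denote the form itself in the first two cases, linear in its first variable, and the polar form of the quadratic form $Q$ in the third.

A vector $v$ is \emph{singular} if $B(v,v)=0$ in the first two cases, and if $Q(v)=0$ in the third. Two vectors $u,v$ are \emph{orthogonal} if $B(u,v)=0$. A set of vectors is \emph{totally singular} if its elements are singular and pairwise orthogonal. The \emph{points} of the polar space are the one-dimensional totally singular subspaces, and its \emph{generators} are the maximal totally singular subspaces. All generators have the same dimension $n$, called the \emph{rank}, and $n\geq 2$ is assumed throughout. The six families, with their usual type parameter $e$, are
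\[
\begin{array}{c|c|c}
\text{space} & D & e\\ \hline
Q^+(2n-1,q) & 2n & 0\\
H(2n-1,q) & 2n & 1/2\\
W(2n-1,q) & 2n & 1\\
Q(2n,q) & 2n+1 & 1\\
H(2n,q) & 2n+1 & 3/2\\
Q^-(2n+1,q) & 2n+2 & 2
\end{array}
\]
For even $q$ the space $Q(2n,q)$ is isomorphic to $W(2n-1,q)$, so $B$ may always be taken to be nondegenerate.

For an integer $m\geq1$, an \emph{$m$-ovoid} is a set of points having exactly $m$ members in each generator. An \emph{ovoid} is a $1$-ovoid, and a \emph{partial ovoid} has at most one member in each generator. The set of all points is an $m$-ovoid with $m=(q^n-1)/(q-1)$.

Bamberg, Kelly, Law and Penttila \cite{bklp} proved that an $m$-ovoid satisfies
\begin{equation}\label{bklp}
m\gtrsim q^{n/2-1}\qquad\text{in } W(2n-1,q),\ H(2n,q)\text{ and } Q^-(2n+1,q).
\end{equation}
In these spaces an $m$-ovoid has only two intersection numbers with hyperplanes. This property is not available in the remaining families. For those, Bamberg, Bishnoi, Ihringer and Lane \cite{bbil} combined Ramsey's theorem with the $p$-rank bounds of Blokhuis and Moorhouse \cite{blokhuis,moorhouse}. Their argument gives
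\begin{equation}\label{ramsey}
m\geq c_p\,\frac{n}{\log n},
\end{equation}
where $c_p>0$ depends only on $p$. The following theorem replaces \eqref{ramsey} by an exponential bound.

\begin{theorem}\label{main}
There is an absolute constant $c>0$, and for each $\epsilon\in(0,1)$ a constant $c_\epsilon>0$, with the following property. If a classical polar space of rank $n$ over $\F_q$ has an $m$-ovoid, then
\[
m\geq \frac1q\max\left\{\exp\left(\frac{cn}{p^3}\right),\ \exp\left(c_\epsilon n^{1-\epsilon}\right)\right\}.
\]
In particular, for fixed $q$ the least possible $m$ is $\exp(\Theta(n))$ in each of the six families.
\end{theorem}

The second bound is uniform in the characteristic, and so it gives information even for $m=1$. Ovoids are conjectured not to exist in rank $n\geq5$. By \cite{thas81,gunawardena}, only $Q^+(2n-1,q)$ and $H(2n-1,q)$ are in question. The bounds of \cite{blokhuis,moorhouse} exclude ovoids in these spaces once $n$ exceeds a constant multiple of $\sqrt p$.

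\begin{theorem}\label{ovoids}
For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that a classical polar space over $\F_q$ of rank
\[
n\geq C_\epsilon(\log q)^{1+\epsilon}
\]
has no ovoid, and each of its partial ovoids has at most $q^{D/2}\exp(-n^{1-\epsilon})$ points.
\end{theorem}

This improves the threshold $\sqrt p$ when $p$ is large and $h\leq p^{1/2-\epsilon}$, and over prime fields the improvement is exponential. Over prime fields the bound for partial ovoids is sharp up to the $\epsilon$ in the exponent; see Proposition~\ref{example}. Two questions are left open: the base of the exponential in Theorem~\ref{main}, and the ovoid conjecture in ranks below the new threshold.

One count in the proof is loosely inspired by Harris's work \cite{harris} on vertical projections in the Heisenberg group, which builds in turn on \cite{venieri}. Harris observed that two points $(z,t)$ and $(\zeta,\tau)$ can lie on a common fibre of a vertical projection only if
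\begin{equation}\label{contact}
t-\tau-2z\wedge\zeta=0,
\end{equation}
an equation in which the choice of projection no longer appears. Since \eqref{contact} is affine in each point, linear algebra controls the points related to three given points in general position. He then counted, in two ways, the configurations formed by a centre and three related feet.

Over a finite field of odd order, \eqref{contact} is the orthogonality relation of $W(3,q)$ in an affine chart, and the fibres are generators. Here a similar count is made in every polar space, with generators as fibres and with four feet. For linearly independent feet the number of centres is exactly the expected one. On the other hand, each point of an $m$-ovoid is orthogonal to too few of the others. When $m$ is small, these two facts are compatible only if a great many quadruples of feet are dependent. Such degenerate feet are discarded in \cite{harris}, but here they carry the information: by the Freiman--Ruzsa theorem they force too many points into one generator.

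Counts of triples were applied to ovoids in \cite{bdi}. The passage from a biased bilinear form to additive structure comes from the approximate duality method of Ben-Sasson and Ron-Zewi \cite{bensasson}, which Bhowmick, Dvir and Lovett \cite{bhowmick} applied to matching vector families.

\subsection{Notation and preliminaries}
Logarithms are natural unless a base is shown. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ is absolute, or depends only on $\epsilon$ when an estimate involves $\epsilon$. It never depends on $p$, $q$, $n$ or $m$. For a subspace $H$ over the prime field, $\dim H$ is its dimension over $\F_p$.

For a vector or point $v$ and a set of points $O$, the points of $O$ orthogonal to $v$ form the set $O\cap v^\perp$. The \emph{cone} over $O$ is the set of nonzero vectors that span a point of $O$; it has $(q-1)|O|$ elements.

A polar space of rank $n$ and type $e$ has
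\begin{equation}\label{generators}
g_n=\prod_{i=0}^{n-1}\left(q^{i+e}+1\right)
\end{equation}
generators, and each totally singular subspace of dimension $j$ over $\F_q$ lies in $g_{n-j}$ of them \cite[\S 9.4]{bcn}. The table above shows that
\begin{equation}\label{dimension}
2n\leq D\leq 2n+2e.
\end{equation}

The additive energy of a finite subset $X$ of an abelian group is
\[
E(X)=\left|\left\{(u_1,u_2,u_3,u_4)\in X^4: u_1+u_2=u_3+u_4\right\}\right|.
\]
Three results from additive combinatorics will be used. The first is the Balog--Szemer\'edi--Gowers theorem.

\begin{theorem}[{\cite[\S 2.5]{taovu}}]\label{bsg}
There is an absolute constant $C$ such that if $X\neq\emptyset$, $L\geq2$ and $E(X)\geq |X|^3/L$, then some $A\subseteq X$ satisfies $|A|\geq L^{-C}|X|$ and $|A+A|\leq L^C|A|$.
\end{theorem}

The second is Marton's conjecture, proved by Gowers, Green, Manners and Tao.

\begin{theorem}[\cite{ggmt}]\label{marton}
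There is an absolute constant $C$ such that if $A$ is a nonempty subset of a finite vector space over $\F_p$ and $|A+A|\leq K|A|$, then $A$ is covered by at most $(2K)^{Cp^3}$ cosets of a subspace $H$ with $|H|\leq|A|$.
\end{theorem}

The third has constants independent of the group. A \emph{convex coset progression} of dimension $d$ is a translate of a set $H+\phi(\mathbb{Z}^d\cap\Omega)$, where $H$ is a finite subgroup, $\phi$ is a homomorphism on $\mathbb{Z}^d$, and $\Omega\subseteq\mathbb{R}^d$ is a convex body. In a vector space over $\F_p$, such a set is a union of at most $p^d$ cosets of $H$.

\begin{theorem}[Raghavan \cite{raghavan}]\label{freiman}
For each $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. Let $A$ be a finite nonempty subset of an abelian group with $|A+A|\leq K|A|$, and put $S=C_\epsilon(\log 2K)^{1+\epsilon}$. Then $A$ is covered by at most $\exp(S)$ translates of a convex coset progression of dimension at most $S$ and size at most $\exp(S)|A|$.
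\end{theorem}

\begin{remark}
The first bound in Theorem~\ref{main} does not depend on Theorem~\ref{freiman}. With $3+\epsilon$ in place of $1+\epsilon$, Theorem~\ref{freiman} is an earlier result of Sanders and Konyagin \cite{sanders}. That version gives the remaining statements with $(\log q)^{3+\epsilon}$ and $n^{1/3-\epsilon}$ in place of $(\log q)^{1+\epsilon}$ and $n^{1-\epsilon}$, by the same proof.
\end{remark}

\section{Proofs of the lemmas and the main theorems}
Both theorems will be deduced from Lemma~\ref{rank}, and three lemmas are needed to prove it. The first involves no geometry. It collects the results quoted above into one statement: a set of large energy is dense in a coset of a large subspace.

Fix $\epsilon\in(0,1)$. For $R\geq2$, let $T=T(R)$ denote either one of the quantities
\begin{equation}\label{Tdef}
p^3\log R\qquad\text{and}\qquad(\log R)^{1+\epsilon}.
\end{equation}
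Every statement involving $T$ holds for both choices. The constants are absolute for the first choice, and depend only on $\epsilon$ for the second. In either case $1\lesssim\log R\lesssim T$.

\begin{lemma}\label{coset}
Let $R\geq2$, and let $X$ be a nonempty subset of a finite vector space over $\F_p$ with $E(X)\geq R^{-8}|X|^3$. Then there are a subspace $H$ and a vector $a$ such that
\[
\dim H\geq\log_p|X|-CT\qquad\text{and}\qquad|X\cap(a+H)|\geq\exp(-CT)|H|,
\]
for a constant $C\lesssim 1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{bsg} there is a number $K\geq2$ with $\log K\lesssim\log R$, and a set $A\subseteq X$, such that
\[
|A|\geq|X|/K,\qquad |A+A|\leq K|A|.
\]
Apply Theorem~\ref{marton} for the first choice of $T$, and Theorem~\ref{freiman} for the second. In both cases this gives a number $S\lesssim T$, a subspace $H$, and a union $M$ of at most $p^S$ cosets of $H$, such that $|M|\leq\exp(S)|A|$ and $A$ is covered by at most $\exp(S)$ translates of $M$. (In the first case $M=H$.)

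One of these translates contains at least
\[
\exp(-S)|A|\geq\exp(-2S)|M|
\]
elements of $A$. The translate is a disjoint union of cosets of $H$, so one of the cosets contains at least $\exp(-2S)|H|$ elements of $A$. This is the second assertion. The covering also gives
\[
|X|\leq K|A|\leq K\exp(S)|M|\leq K\exp(S)\,p^S|H|.
\]
Since $\log p\geq\log2$ and $\log K+S\lesssim T$, taking logarithms to base $p$ gives the first assertion.
\end{proof}

The subspace just obtained need not be closed under multiplication by $\F_q$, and it has no evident relation to the form. The next lemma shows that a dense set of singular vectors in one of its cosets must nevertheless crowd into a generator.

\begin{lemma}\label{rich}
Let $X\subseteq V$ be a set of singular vectors, let $H\subseteq V$ be an $\F_p$-subspace, and suppose that $|X\cap(a+H)|\geq\theta|H|$ for some $a\in V$ and $\theta>0$. Then some generator contains at least
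\[
\theta\,q^{-1}\,p^{(\dim H-2h)/(h+1)}
\]
elements of $X$.
\end{lemma}

\begin{proof}
Let $U$ be a totally singular $\F_p$-subspace of $H$ of the largest possible dimension $j$. It will first be shown that
\begin{equation}\label{witt}
j\geq\frac{\dim H-2h}{h+1}.
\end{equation}
The form $B$ is bilinear over $\F_p$. Orthogonality to each of the $j$ vectors in a basis of $U$ therefore imposes at most $h$ linear conditions over $\F_p$, and
\[
H'=\{u\in H:B(u,w)=0\text{ for all }w\in U\}
\]
has dimension at least $\dim H-hj$. It contains $U$. Let $H''$ be a complement of $U$ in $H'$, so that
\[
\dim H''\geq\dim H-(h+1)j.
\]
The condition that a vector of $H''$ be singular consists of at most $h$ homogeneous quadratic equations over $\F_p$. If $\dim H''>2h$, the Chevalley--Warning theorem gives a nonzero singular vector $u\in H''$. Then $U+\F_pu$ is totally singular, contrary to the choice of $U$. Hence $\dim H''\leq2h$, which proves \eqref{witt}.

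Partition $a+H$ into cosets of $U$. One of them, say $y+U$, contains at least $\theta|U|$ elements of $X$. The subgroup
\[
U_0=\{u\in U:B(u,y)=0\}
\]
has index at most $q$ in $U$, so some coset $y'+U_0\subseteq y+U$ contains at least $\theta|U|/q$ elements of $X$. This number is positive, so the representative $y'$ may be chosen in $X$, and is then singular. Since $y'-y\in U$, every $u\in U_0$ satisfies
\[
B(u,y')=B(u,y)+B(u,y'-y)=0.
\]
Thus $U_0\cup\{y'\}$ is totally singular, and so is its span over $\F_q$. Any generator containing this span contains $y'+U_0$. The lemma now follows from \eqref{witt}.
\end{proof}

The third lemma is the count of centres and feet. Its left side measures how far the number of points orthogonal to a centre $v$ is from the expected value $|O|/q$. Its right side involves only linearly dependent feet.

\begin{lemma}\label{pods}
If $O$ is a set of points and $X$ is the cone over $O$, then
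\[
\sum_{v\in V}\left(q\,|O\cap v^\perp|-|O|\right)^4=q^D E(X).
\]
\end{lemma}

\begin{proof}
For a point $x$ and a vector $v$, let $f_x(v)=q-1$ if $x$ is orthogonal to $v$, and let $f_x(v)=-1$ otherwise. Then
\begin{equation}\label{centred}
q\,|O\cap v^\perp|-|O|=\sum_{x\in O}f_x(v).
\end{equation}
Fix a nontrivial additive character $\psi$ of $\F_q$. Since $B$ is linear in its first variable,
\[
f_x(v)=\sum_{u\in x\setminus\{0\}}\psi(B(u,v)).
\]
By nondegeneracy, $v\mapsto\psi(B(w,v))$ is a nontrivial additive character of $V$ whenever $w\neq0$. Hence, for any four points $x_1,\dotsc,x_4$,
\begin{equation}\label{feet}
\sum_{v\in V}\prod_{i=1}^4f_{x_i}(v)
=q^D\left|\left\{(u_1,\dotsc,u_4): u_i\in x_i\setminus\{0\},\ \sum_{i=1}^4u_i=0\right\}\right|.
\end{equation}
In particular, independent feet contribute nothing. Expand the fourth power of \eqref{centred}, sum over $v$, and apply \eqref{feet}. The result is $q^D$ times the number of solutions of $u_1+u_2+u_3+u_4=0$ in $X$. This number is $E(X)$, because $X=-X$.
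\end{proof}

\begin{lemma}\label{rank}
Let $O$ be a set of points in a classical polar space of rank $n$ over $\F_q$, and let $R\geq q$. Suppose that
\begin{enumerate}
\item[(i)] $|O|\geq q^{D/2}/R$;
\item[(ii)] $|O|-q\,|O\cap x^\perp|\geq|O|/R$ for every $x\in O$;
\item[(iii)] each generator contains at most $R$ points of $O$.
\end{enumerate}
Then $n\lesssim T(R)$, for both choices of $T$ in \eqref{Tdef}.
\end{lemma}

\begin{proof}
Let $X$ be the cone over $O$. In Lemma~\ref{pods}, keep only the centres $v\in X$. By (ii),
\[
E(X)\geq q^{-D}|X|\left(\frac{|O|}{R}\right)^4.
\]
Using $|X|\leq q|O|$, then (i), and then $q\leq R$, this gives
\[
\frac{E(X)}{|X|^3}\geq\frac{|O|^2}{q^{D+2}R^4}\geq\frac1{q^2R^6}\geq R^{-8}.
\]
Lemma~\ref{coset} therefore applies to $X$, with $V$ regarded as a vector space over $\F_p$. By (i) and \eqref{dimension}, $|X|\geq q^n/R=p^{hn}/R$. Since $\log_pR\lesssim T$, there are an $\F_p$-subspace $H$, a vector $a$ and a constant $C\lesssim1$ with
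\[
\dim H\geq hn-CT,\qquad|X\cap(a+H)|\geq\exp(-CT)|H|.
\]
As $h\geq1$, the first of these inequalities implies that
\[
\frac{\dim H-2h}{h+1}\geq\frac n2-CT-2.
\]
By Lemma~\ref{rich}, some generator contains at least
\[
\exp(-CT)\,R^{-1}\,p^{\,n/2-CT-2}
\]
elements of $X$. By (iii), no generator contains more than $(q-1)R\leq R^2$ of them. Comparing the two bounds and taking logarithms to base $p$ yields
\[
\frac n2\leq CT+2+\frac{CT+3\log R}{\log p}\lesssim T. \qedhere
\]
\end{proof}

It remains to check the hypotheses of Lemma~\ref{rank} for $m$-ovoids and for large partial ovoids. The two double counts in the next proof are standard \cite{bklp}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $O$ be an $m$-ovoid, and put $\lambda=q^{n+e-1}$. Counting incidences between points of $O$ and generators gives $|O|g_{n-1}=mg_n$. By \eqref{generators},
\begin{equation}\label{size}
|O|=m(\lambda+1).
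\end{equation}
Fix $x\in O$, and count the pairs $(y,G)$ in which $y\in O\setminus\{x\}$ and $G$ is a generator containing both $x$ and $y$. A point $y$ occurs if and only if it is orthogonal to $x$, and it then occurs $g_{n-2}$ times. Hence
\[
\left(|O\cap x^\perp|-1\right)g_{n-2}=(m-1)g_{n-1},
\]
so that $|O\cap x^\perp|=1+(m-1)(\lambda/q+1)$. Together with \eqref{size}, this gives
\begin{equation}\label{deficit}
|O|-q\,|O\cap x^\perp|=\lambda-m(q-1).
\end{equation}

Let $R=4mq$. It is claimed that
\begin{equation}\label{goal}
n\lesssim T(R).
\end{equation}
If $mq>\lambda/2$, then $R>2\lambda\geq2^n$, and \eqref{goal} follows from $\log R\lesssim T(R)$. Suppose instead that $mq\leq\lambda/2$. By \eqref{size} and \eqref{dimension},
\[
|O|\geq\lambda\geq q^{D/2-1}\geq q^{D/2}/R,
\]
which is (i). By \eqref{deficit} and \eqref{size},
\[
|O|-q\,|O\cap x^\perp|\geq\frac\lambda2\geq\frac{|O|}{4m}\geq\frac{|O|}{R},
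\]
which is (ii). Condition (iii) holds because $m\leq R$. Lemma~\ref{rank} now gives \eqref{goal}.

Since $mq\geq2$, the number $R$ is at most $(mq)^3$. The two cases of \eqref{goal} therefore give
\begin{equation}\label{final}
n\lesssim p^3\log(mq)\qquad\text{and}\qquad n\lesssim(\log(mq))^{1+\epsilon}.
\end{equation}
These imply the stated lower bounds for $m$, as $1/(1+\epsilon)\geq1-\epsilon$. The set of all points is an $m$-ovoid with $m<q^n$, which completes the proof of the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ovoids}]
The statement about ovoids is the second inequality of \eqref{final} with $m=1$.

For the other statement, assume that $n\geq C_\epsilon(\log q)^{1+\epsilon}$. Since $q\geq2$, enlarging $C_\epsilon$ makes $n$ as large as required in terms of $\epsilon$. Suppose that $O$ is a partial ovoid with
\[
|O|>q^{D/2}\exp\left(-n^{1-\epsilon}\right),
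\]
and let $R=\max\{q,\exp(n^{1-\epsilon})\}$. Conditions (i) and (iii) of Lemma~\ref{rank} hold.

Two orthogonal points lie in a common generator, so $O\cap x^\perp=\{x\}$ for every $x\in O$. Also, for large $n$,
\[
|O|>q\,2^{n-1}\exp\left(-n^{1-\epsilon}\right)\geq2q.
\]
Thus $|O|-q\,|O\cap x^\perp|\geq|O|/2\geq|O|/R$, and (ii) holds as well. Lemma~\ref{rank}, applied with $\epsilon/2$ in place of $\epsilon$, gives
\[
n\lesssim\max\left\{(\log q)^{1+\epsilon/2},\ n^{(1-\epsilon)(1+\epsilon/2)}\right\}.
\]
Since $(1-\epsilon)(1+\epsilon/2)<1$, this is impossible if $C_\epsilon$ is large enough.
\end{proof}

The last proposition shows how much room is left in Theorem~\ref{ovoids}. The construction is not new in substance: lifting integer points to a quadric is a standard source of matching vector families (see e.g.~\cite{dgy}).

\begin{proposition}\label{example}
If $p$ is an odd prime and $n\geq3$ is odd, then $Q^+(2n-1,p)$ has a partial ovoid with at least $(p/(2n))^{n-1}$ points.
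\end{proposition}

\begin{proof}
Put $k=n-1$, and write $|z|^2$ for the sum of the squares of the coordinates of $z$. The form $|z|^2$ on $\F_p^{2k}$ has discriminant $1$ and dimension divisible by $4$, so it is hyperbolic. The same is then true of
\[
Q(a,b,z)=|z|^2-ab\qquad\text{on }\F_p\times\F_p\times\F_p^{2k}.
\]
Let $L$ be the largest nonnegative integer with $2kL^2<p$. For $z\in\{0,\dotsc,L\}^{2k}$, let $v_z=(1,|z|^2,z)$, reduced modulo $p$. Each $v_z$ is singular, and
\[
B(v_z,v_w)=-|z-w|^2.
\]
For $z\neq w$, the integer $|z-w|^2$ lies between $1$ and $2kL^2<p$, so $B(v_z,v_w)\neq0$. The vectors $v_z$ therefore span distinct points, which form a partial ovoid of size $(L+1)^{2k}\geq(p/(2k))^k$.
\end{proof}

\begin{remark}
Let $p$ be an odd prime, and let $n\geq C_\epsilon(\log p)^{1+\epsilon}$ be odd, with $C_\epsilon$ sufficiently large. By Theorem~\ref{ovoids} and Proposition~\ref{example}, the size of the largest partial ovoid of $Q^+(2n-1,p)$ lies between
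\[
p^n\exp\left(-n^{1+\epsilon}\right)\qquad\text{and}\qquad p^n\exp\left(-n^{1-\epsilon}\right).
\]
On the other hand, if $n\log(2n)\leq\log p$, then Proposition~\ref{example} gives a partial ovoid with at least $p^{n-2}$ points, whereas an ovoid would have $p^{n-1}+1$. An upper bound for partial ovoids that ignores a factor of $p$ therefore cannot exclude ovoids in ranks below a constant multiple of $\log p/\log\log p$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bbil} J.~Bamberg, A.~Bishnoi, F.~Ihringer and A.~Lane, \emph{Ramsey numbers and extremal structures in polar spaces}, preprint (2024).

\bibitem{bdi} J.~Bamberg, J.~De Beule and F.~Ihringer, \emph{New non-existence proofs for ovoids of Hermitian polar spaces and hyperbolic quadrics}, Ann. Comb. \textbf{21} (2017), 25--42.

\bibitem{bklp} J.~Bamberg, S.~Kelly, M.~Law and T.~Penttila, \emph{Tight sets and $m$-ovoids of finite polar spaces}, J. Combin. Theory Ser. A \textbf{114} (2007), 1293--1314.

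\bibitem{bensasson} E.~Ben-Sasson and N.~Ron-Zewi, \emph{From affine to two-source extractors via approximate duality}, SIAM J. Comput. \textbf{44} (2015), 1670--1697.

\bibitem{bhowmick} A.~Bhowmick, Z.~Dvir and S.~Lovett, \emph{New bounds for matching vector families}, SIAM J. Comput. \textbf{43} (2014), 1654--1683.

\bibitem{blokhuis} A.~Blokhuis and G.~E.~Moorhouse, \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem{bcn} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, \emph{Distance-regular graphs}, Springer, 1989.

\bibitem{dgy} Z.~Dvir, P.~Gopalan and S.~Yekhanin, \emph{Matching vector codes}, SIAM J. Comput. \textbf{40} (2011), 1154--1178.

\bibitem{ggmt} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{gunawardena} A.~Gunawardena and G.~E.~Moorhouse, \emph{The non-existence of ovoids in $O_9(q)$}, European J. Combin. \textbf{18} (1997), 171--173.

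\bibitem{harris} T.~L.~J.~Harris, \emph{An a.e.~lower bound for Hausdorff dimension under vertical projections in the Heisenberg group}, arXiv:1811.12559.

\bibitem{moorhouse} G.~E.~Moorhouse, \emph{Some $p$-ranks related to Hermitian varieties}, J. Statist. Plann. Inference \textbf{56} (1996), 229--241.

\bibitem{venieri} T.~Orponen and L.~Venieri, \emph{Improved bounds for restricted families of projections to planes in $\mathbb{R}^3$}, Int. Math. Res. Not. IMRN (2020), 5797--5813.

\bibitem{raghavan} R.~Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv preprint (2025).

\bibitem{sanders} T.~Sanders, \emph{The structure theory of set addition revisited}, Bull. Amer. Math. Soc. \textbf{50} (2013), 93--127.

\bibitem{shult} E.~E.~Shult and J.~A.~Thas, \emph{$m$-systems of polar spaces}, J. Combin. Theory Ser. A \textbf{68} (1994), 184--204.

\bibitem{taovu} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

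\bibitem{thas81} J.~A.~Thas, \emph{Ovoids and spreads of finite classical polar spaces}, Geom. Dedicata \textbf{10} (1981), 135--143.

\bibitem{thas89} J.~A.~Thas, \emph{Interesting pointsets in generalized quadrangles and partial geometries}, Linear Algebra Appl. \textbf{114/115} (1989), 103--131.
\end{thebibliography}
\end{document}
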